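# Reaction–diffusion particle systems with several species: nonexplosion and uniqueness in infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct stochastic reaction–diffusion processes with several species on infinite graphs of bounded degree. Particles hop independently, at species-dependent rates, and react by mass action. The construction covers every weakly reversible network, and every network whose nonlinear reactions create no mass. The second class contains the Brusselator, whose construction was posed as an open problem by M.-F. Chen. For initial configurations of at most linear growth we prove strong existence and pathwise uniqueness, and we show that the growth exponent one cannot be raised. The lattice Brusselator also has a stationary distribution. Parts of the method parallel an argument of Karatzas and Sarantsev for markets with splits and mergers.

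## 1. Introduction

Reaction–diffusion processes are Markov models of chemistry in space. Each vertex of a graph is a small well-stirred vessel, in which particles react and from which they hop to neighboring vessels. The theory was developed by Chen and his collaborators from the 1980s on; see [4], [5, Chapter 9] and [6].

The jump rates are unbounded, so on an infinite graph even the existence of the process needs proof. For the classical one-species models, two copies can be coupled so that their mean distance grows at most exponentially. With several species this estimate is lost. The standard example is the *Brusselator*

$$\varnothing\xrightarrow{\kappa_1}X,\qquad X\xrightarrow{\kappa_2}Y,\qquad 2X+Y\xrightarrow{\kappa_3}3X,\qquad X\xrightarrow{\kappa_4}\varnothing, \tag{1.1}$$

whose third reaction amplifies differences at a rate quadratic in the occupation numbers. Chen [5, Chapter 9] lists the construction of this process as an open problem. Work of Tang and of Han, reported there, gives a well-defined process when the total rate of hopping out of a site is bounded, or grows at most logarithmically in its occupation number. For independently moving particles that rate is linear. We know of no later solution.

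A second class of examples consists of the *weakly reversible* networks, in which every reaction lies on a directed cycle of reactions. Anderson and Kim [1] conjectured that in a single vessel these are positive recurrent. This was recently proved by Cappelletti and Cuniberti [3] and by Peng, Deng, Zou and Li [11]. Positive recurrence does not yield a process in infinite volume. For that we need an estimate that survives the constant exchange of particles between vessels. A linear Lyapunov function would provide one, but linear functions fail in general for trimolecular networks [12].

In this paper we construct the process for both classes. Parts of the proof parallel an argument of Karatzas and Sarantsev [9], who proved that the number of companies in a market with splits and mergers does not explode. They bound the tail of the running maximum first, using two observations. An upward jump is unlikely to be followed by another, because a faster clock usually rings before it. And a passage from level $L$ to level $2L$ requires about $L$ such events in a prescribed order, so that a factor $1/L!$ appears when the possibilities are counted. The first observation has an analogue in our control of the population of one vessel, and we use a count like the second to stop information from arriving from infinity.

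Several ideas are borrowed. Tracing a disagreement backward in time goes back to Harris [8], and barrier heights belong to the Freidlin–Wentzell theory [7]. The minimax over reaction paths in Section 4.3, and the summation over finitely many weight vectors, appear in [3], with an additive constant that we set to zero. The approximation by affine functions in the Appendix is a version of the device we recall from the deterministic work [10]. We prove all of these steps in the form needed.

### 1.1. Preview

There are two main steps. First, every weakly reversible network has a nonlinear substitute for total mass. It is comparable to the number of particles, changes by a bounded amount when one particle is added, and has almost no upward drift. Second, such a function forces the infinite system to exist and be unique.

Section 2 describes the model and states the results. Section 3 gives the formal definitions, and Section 4 the proofs. The Appendix contains an approximation lemma.

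## 2. Informal construction and main results

### 2.1. Description of the model

Let $\mathbb N=\{0,1,\dots\}$. With $d$ species, the content of a vessel is a vector $x\in\mathbb N^d$, and $|x|=\sum_i|x_i|$. A *network* is a finite set $\mathcal R$ of reactions $y\to y'$ between distinct vectors of $\mathbb N^d$, called *complexes*. The *order* of $y\to y'$ is $|y|$. This reaction changes $x$ to $x+y'-y$ at rate

$$\lambda_{y\to y'}(x)=\kappa_{y\to y'}\prod_{i=1}^d x_i(x_i-1)\cdots(x_i-y_i+1),\qquad \kappa_{y\to y'}>0 .$$

The generator of one vessel is

$$\mathcal Lf(x)=\sum_{y\to y'}\lambda_{y\to y'}(x)\,[f(x+y'-y)-f(x)].$$

The vessels sit at the vertices of a connected graph $V$. Each particle of species $i$ at $v$ hops to a neighbor $w$ at rate $q_i(v,w)$.

### 2.2. Configurations

Fix a root $o\in V$, and write $|v|=\operatorname{dist}(o,v)$ and $B_n=\{v:|v|\le n\}$. For a configuration $\xi:V\to\mathbb N^d$ put

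$$\|\xi\|=\sup_v\frac{|\xi(v)|}{1+|v|},\qquad \mathcal X_A=\{\|\xi\|\le A\},\qquad \mathcal X=\bigcup_{A<\infty}\mathcal X_A .$$

Each $\mathcal X_A$ is compact in the product topology. A process $(\eta_t)$ is *tempered* if there is a constant $\gamma>0$ such that, for every $T$,

$$\sup_{t\le T}\sup_v e^{-\gamma|v|}|\eta_t(v)|<\infty\quad\text{a.s.}$$

We write $\eta^{(n)}$ for the finite-volume system in which only the reactions and hops inside $B_n$ take place.

### 2.3. Main results

**Assumption 1.** All degrees are at most $\Delta$, where $2\le\Delta<\infty$, and $0\le q_i(v,w)\le\bar q$ for a constant $\bar q>0$.

**Assumption 2.** At least one of the following holds.

(a) Every reaction of order at least two lies on a directed cycle of reactions.

(b) There is $\mathbf w\in(0,\infty)^d$ with $\mathbf w\cdot(y'-y)\le0$ for every reaction of order at least two.

**Remark 1.** Case (a) includes all weakly reversible networks, with arbitrary reactions of order zero or one added. Case (b) includes (1.1) and the Lotka–Volterra, Schnakenberg and Gray–Scott networks. The hopping rates may differ between species, be asymmetric, or vanish.

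**Theorem 2.1.** *Under Assumptions 1 and 2, let $\xi\in\mathcal X$. The finite-volume systems started from $\xi$ do not explode. There is a strong solution $\eta$ of the infinite system (3.1) such that, for all $r$ and $T$,*

$$\mathbf P\big(\eta^{(n)}=\eta\text{ on }[0,T]\times B_r\big)\longrightarrow1 .$$

*Moreover, with $C_T$ independent of $\xi$,*

$$\mathbf P\Big(\sup_{t\le T}\|\eta_t\|>C_T(1+\|\xi\|+z)\Big)\le2e^{-z},\qquad z\ge0. \tag{2.1}$$

**Theorem 2.2.** *Under the same assumptions, every tempered solution started from $\xi\in\mathcal X$ coincides a.s. with the solution of Theorem 2.1 driven by the same noise. These solutions form a Markov process on $\mathcal X$. Its semigroup $P_t$ maps bounded functions of finitely many sites to functions that are continuous on each $\mathcal X_A$.*

**Theorem 2.3.** *On $\mathbb Z^\nu$ with translation-invariant hopping rates, and for all $\kappa_1,\dots,\kappa_4>0$, the Brusselator has a translation-invariant stationary distribution on $\mathcal X$. Its occupation numbers have finite moments of all orders.*

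**Theorem 2.4.** *For every $\delta>0$ there are a system on $\mathbb Z$ satisfying Assumptions 1 and 2, and a configuration with $|\xi(v)|=O(|v|^{1+\delta})$, from which two tempered solutions with different laws start.*

## 3. Formal construction

### 3.1. Notation

Vectors are compared coordinatewise, and $e_i$ is the $i$th unit vector. The letter $C$ denotes a finite constant that may change from line to line. The space $\overline{\mathbb N}^d=(\mathbb N\cup\{\infty\})^d$ is compact. We use *Dickson's lemma*: every sequence in it has a nondecreasing subsequence.

### 3.2. The infinite system

Take independent Poisson random measures on $(0,\infty)^2$ with Lebesgue intensity. There is one, $N^{v,y\to y'}$, for each site and reaction, and one, $N^{v,w,i}$, for each oriented edge and species. Almost surely no two of their points have the same time coordinate. Put

$$R_t^{v,y\to y'}=\int_{(0,t]\times(0,\infty)}\mathbf 1\{z\le\lambda_{y\to y'}(\eta_{s-}(v))\}\,N^{v,y\to y'}(ds,dz),$$

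$$D_t^{v,w,i}=\int_{(0,t]\times(0,\infty)}\mathbf 1\{z\le q_i(v,w)\,\eta^i_{s-}(v)\}\,N^{v,w,i}(ds,dz).$$

A *solution* is a process $\eta$, adapted to a filtration for which these measures are Poisson, such that all these counts are finite and

$$\eta_t(v)=\xi(v)+\sum_{y\to y'}(y'-y)R_t^{v,y\to y'}+\sum_{w\sim v}\sum_i e_i\big(D_t^{w,v,i}-D_t^{v,w,i}\big),\qquad v\in V. \tag{3.1}$$

It is *strong* if it is adapted to the completed filtration of the noise.

### 3.3. Finite volume

The system $\eta^{(n)}$ uses the same noise. We delete the reactions outside $B_n$ and the hops with an endpoint outside $B_n$. This gives a Markov chain, defined up to its explosion time, which satisfies (3.1) at the sites of $B_{n-1}$.

## 4. Proofs

### 4.1. Exponential tail

Call $H:\mathbb N^d\to[1,\infty)$ a *mass function* if, for some $C_0$ and all $x$ and $i$,

$$|x|\le C_0H(x),\qquad |H(x+e_i)-H(x)|\le C_0,\qquad \mathcal Le^{H}\le C_0He^{H}. \tag{4.1}$$

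**Proposition 4.1.** *Under Assumption 2 there is a mass function.*

We prove this in Sections 4.2–4.4. Its consequence is the following bound on the running maximum.

**Proposition 4.2.** *Let $\eta$ be a solution started from $\xi$ and tempered with exponent $\gamma$, and let $\mu>\gamma+\log\Delta$. There is $C_{T,\mu}$, independent of $\eta$ and $\xi$, such that for all $u\in V$ and $z\ge0$,*

$$\mathbf P\Big(\sup_{t\le T}|\eta_t(u)|>C_{T,\mu}\Big[z+\sum_ve^{-\mu\operatorname{dist}(u,v)}(1+|\xi(v)|)\Big]\Big)\le e^{-z}. \tag{4.2}$$

*The finite-volume systems do not explode, and satisfy the same bound.*

*Proof.* Let $a_v(t)=e^{-C_1t-\mu\operatorname{dist}(u,v)}$, with $C_1$ to be chosen. Put $H_v=H(\eta_t(v))$ and $\Psi^n_t=\sum_{v\in B_n}a_v(t)H_v$. We bound the sum, over all transitions, of the rate times $(e^{\text{jump of }\Psi^n}-1)$.

Since $s^a-1\le a(s-1)$ for $0<a\le1$, the reactions at $v$ contribute at most $C_0a_vH_v$, by (4.1).

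A hop from $v$ changes $\Psi^n$ by at most $C_0(1+e^\mu)a_v$. The total rate of such hops is at most $\Delta\bar qC_0H_v$. So they contribute at most $Ca_vH_v$, and they contribute nothing unless $v\in B_{n+1}$.

The whole sum is therefore at most $C_1\sum_{v\in B_{n+1}}a_vH_v$, for a constant $C_1$ depending only on $C_0,\Delta,\bar q,\mu$. The time derivative of the weights cancels the terms with $v\in B_n$. Hence

$$\exp(\Psi^n_t-\mathcal E^n_t),\qquad\text{where}\quad \mathcal E^n_t=C_1\int_0^t\sum_{|v|=n+1}a_v(s)H(\eta_s(v))\,ds,$$

is a nonnegative local supermartingale. It follows that

$$\mathbf P\Big(\sup_{t\le T}\Psi^n_t>\Psi^n_0+z+\mathcal E^n_T\Big)\le e^{-z}.$$

We have $H(x)\le C(1+|x|)$, and there are at most $\Delta^{n+1}$ sites with $|v|=n+1$. Temperedness thus gives $\mathcal E^n_T\to0$ a.s. Since $\Psi^n_t\ge e^{-C_1T}|\eta_t(u)|/C_0$ for $u\in B_n$, Fatou's lemma yields (4.2).

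For $\eta^{(n)}$ the same computation holds up to the explosion time, with no term $\mathcal E^n$. It shows that the occupation numbers stay bounded on bounded time intervals, so there is no explosion. ∎

Suppose now that $\xi\in\mathcal X$. The sum in (4.2) is at most $C(1+\|\xi\|)(1+|u|)$. Replace $z$ by $z+(1+\log\Delta)|u|$ and add over $u$. This proves **(2.1) for every tempered solution**, with a constant depending on $\gamma$, and **for the systems $\eta^{(n)}$, uniformly in $n$**.

### 4.2. Overview of the proof of Proposition 4.1

In case (b), take $H(x)=1+\mathbf w\cdot x$. Reactions of order at least two do not increase $H$. The others have rates at most $C(1+|x|)$ and change $H$ by a bounded amount.

In case (a), the reactions that lie on cycles form a weakly reversible network. The remaining reactions have order at most one and can be added by the same remark. So in Sections 4.3 and 4.4 **the network is weakly reversible**.

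For a large number $\Lambda$, define the exponents

$$p(x)=\big(\log_\Lambda(x_i\vee1)\big)_{i\le d}.$$

When $p(x)$ is close to $\theta\in[0,1]^d$, an available reaction $y\to y'$ has rate about $\Lambda^{\theta\cdot y}$. If it raises $\theta\cdot x$, then it produces the complex $y'$, whose reactions are faster. This is the analogue of the race against the merger clock in [9].

Here the race can last many steps, and we resolve it by comparing barriers. The result is a function close to $\Lambda^{\theta\cdot x/2}$ with small upward drift. We then combine finitely many $\theta$, and finally all dyadic $\Lambda$.

### 4.3. Preliminary estimates

Fix $\theta\in[0,1]^d$.

#### 4.3.1. Barriers

Let $\omega=(y_j\to y_j')_{j\le n}$ be a finite word of reactions, and put $\zeta_j=\sum_{l\le j}(y'_l-y_l)$. We say that:

- $\omega$ is *feasible* at $x\in\overline{\mathbb N}^d$ if $x+\zeta_{j-1}\ge y_j$ for all $j$;
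- its *step heights* are the numbers $\theta\cdot(\zeta_{j-1}-y_j)$;
- its *rise* is $\theta\cdot\zeta_n$;
- its *cost* is the maximum of the rise and the step heights.

The empty word has cost $0$. Let $\beta(x)$ be the infimum of the costs of the words feasible at $x$. Then $\beta$ is nonincreasing, and $-\max_y|y|\le\beta\le0$, where the maximum is over complexes.

By weak reversibility, a step $y\to y'$ from $x$ can be undone by following a directed path of reactions from $y'$ to $y$. Every step of this path leaves the same particles $x-y$ unused. Consequently, a word $\omega$ feasible at $x$ can be undone by a word $\bar\omega$ whose step heights, measured from $x$, are among those of $\omega$.

**Lemma 4.3.** *The infimum defining $\beta(x)$ is attained for every $x\in\overline{\mathbb N}^d$, and $\beta$ takes finitely many values.*

*Proof.* We use downward induction on the number of infinite coordinates of $x$. Put $s=\beta(x)$ and suppose that every feasible word costs more than $s$. Let $\Gamma$ be the set of feasible words whose step heights are all at most $s$. Their rises exceed $s$ and are bounded above.

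These rises take infinitely many values. Indeed, the cost of a word in $\Gamma$ is its rise. The cost of any other feasible word is at least the height of its first step above $s$, which is a rise from $\Gamma$ minus some $\theta\cdot y$. With finitely many rises, all costs would be bounded away from $s$.

Choose $\omega_n\in\Gamma$ with strictly monotone rises $u_n$, and with endpoints $x_n$ nondecreasing to some $x_\infty$. The word $\omega_{m,n}=\bar\omega_m\omega_n$ leads from $x_m$ to $x_n$. Its rise is $u_n-u_m$, and its step heights are at most $s-u_m$.

If $u_n$ decreases, then $\omega_{1,2}$ can be repeated indefinitely, because $x_2\ge x_1$. Appending these repetitions to $\omega_1$ gives words in $\Gamma$ with rises tending to $-\infty$, a contradiction.

So $u_n$ increases to a limit $u$. For large $n$, the word $\omega_{n+1,n}$ has negative rise and does not change the coordinates that are finite in $x_\infty$. Repeating it gives a word feasible at $x_\infty$ with cost at most $s-u_{n+1}$. There are two cases.

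- If $x_\infty$ has the same infinite coordinates as $x$, then $x_\infty=x_{n+1}$ for large $n$. Prefixing $\omega_{n+1}$ gives a word feasible at $x$ with cost at most $s$.
- Otherwise the induction hypothesis provides a word feasible at $x_\infty$ with cost $\beta(x_\infty)\le s-u$. It is feasible at $x_n$ for large $n$, and prefixing $\omega_n$ again gives cost at most $s$.

Both cases are contradictions, so the infimum is attained.

An optimal word at $x$ is feasible at every $x'$ that agrees with $x$ in the finite coordinates of $x$ and is large enough in the others. Such $x'$ satisfy $x'\le x$, so $\beta(x')=\beta(x)$. Thus $\beta$ is locally constant on a compact space. ∎

For $x\in\mathbb N^d$ put $b(x)=\theta\cdot x+\beta(x)$. If $y\to y'$ leads from $x$ to $x'$, then undoing this step gives

$$b(x')\le\max\{\theta\cdot(x-y),\,b(x)\}.$$

Define the *depth* of the step as

$$k=b(x)-\theta\cdot(x-y)=\beta(x)+\theta\cdot y .$$

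Let $\mathcal K$ be the finite set consisting of $0$ and all numbers $\beta(x)+\theta\cdot y$, for states $x$ and complexes $y$. Let $g>0$ be a lower bound for the gaps in $\mathcal K$. Since $b(x')-b(x)$ is a difference of two elements of $\mathcal K$, every step is of one of three kinds:

- *upward*: $k\le-g$ and $b(x')\le b(x)-k$;
- *downward*: $k\ge0$ and $b(x')\le b(x)-g$;
- *level*: $k\ge0$ and $b(x')=b(x)$.

#### 4.3.2. Descents

A *descent* from $x$ is a path of steps of nonnegative depth that ends at its first state $z$ with $b(z)<b(x)$ or $\beta(z)=0$.

Descents exist. An optimal word at $x$ has steps of nonnegative depth as long as $b$ stays equal to $b(x)$. Its endpoint $z$ satisfies $\theta\cdot z\le b(x)$, so $b(z)=b(x)$ would force $\beta(z)=0$. An initial segment of this word is therefore a descent.

The *type* of a descent is the vector counting its steps of each depth $k\in\mathcal K\cap[0,\infty)$. Order types lexicographically, with smaller depths more significant. This is a well-order. Let $\mathbf n(x)$ be the least type of a descent from $x$. Then $\mathbf n(x)=0$ exactly when $\beta(x)=0$, which holds at $x=0$.

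**Lemma 4.4.** *The function $\mathbf n$ takes finitely many values.*

*Proof.* Let $x\le\tilde x$ and $\beta(x)=\beta(\tilde x)$. Run the word of a descent from $x$, starting instead at $\tilde x$. Since $\beta$ is nonincreasing, corresponding states $z$ and $\tilde z$ satisfy

$$b(\tilde z)-b(\tilde x)\le b(z)-b(x).$$

Until the left side becomes negative, corresponding steps have equal depths, and corresponding states have equal $\beta$. So an initial segment of the word is a descent from $\tilde x$, and $\mathbf n(\tilde x)\le\mathbf n(x)$.

If there were infinitely many values, Lemma 4.3 and Dickson's lemma would give a nondecreasing sequence of states with equal $\beta$ and distinct values of $\mathbf n$. These values would decrease strictly, which is impossible in a well-order. ∎

#### 4.3.3. The race

**Lemma 4.5.** *There are $\delta(\theta)>0$ and $C(\theta)$ with the following property. For all large $\Lambda$ there is $f_\theta:\mathbb N^d\to(0,\infty)$ such that*

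$$\big|\log_\Lambda f_\theta(x)-\tfrac12\theta\cdot x\big|\le C(\theta)\quad\text{for all }x,$$

$$\mathcal Lf_\theta(x)\le f_\theta(x)\quad\text{whenever }|p(x)-\theta|_\infty\le\delta(\theta).$$

*Proof.* List the values of $\mathbf n$ as $0=\mathbf n^0<\dots<\mathbf n^J$, and write $\mathbf n(x)=\mathbf n^{j(x)}$. Let $k_l$ be the smallest depth at which $\mathbf n^l$ and $\mathbf n^{l-1}$ differ. Put

$$K=\Lambda^{g/(6J+6)},\qquad \psi(x)=\sum_{l=1}^{j(x)}K^{-3l}\Lambda^{-k_l},\qquad f_\theta=\Lambda^{b/2}(1+\psi).$$

For large $\Lambda$ we have $0\le\psi\le1$, which gives the first claim.

For $x\ge y$, the ratio $\lambda_{y\to y'}(x)/\Lambda^{p(x)\cdot y}$ lies between two positive constants. Choose $\delta(\theta)$ with $\delta(\theta)\max|y|<g/(6J+6)$. Fix $x$ with $|p(x)-\theta|_\infty\le\delta(\theta)$, and write $j=j(x)$ and $\rho=\Lambda^{-\beta(x)}$. For large $\Lambda$, a step of depth $k$ from $x$ has rate between $K^{-1}\rho\Lambda^k$ and $K\rho\Lambda^k$. We estimate its contribution to $\Lambda^{-b(x)/2}\mathcal Lf_\theta(x)$.

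An upward step contributes at most

$$K\rho\Lambda^k\cdot2\Lambda^{-k/2}\le2K\rho\Lambda^{-g/2}\le2\rho K^{-3j-2}.$$

A downward step contributes at most $-\rho/(2K)$, because $2\Lambda^{-g/2}-1\le-\frac12$.

Consider a level step to $x'$. Undo it, then follow a least descent from $x$, and stop as soon as the definition of a descent requires. This shows that $\mathbf n(x')\le\mathbf n(x)+Ce_k$. Every type between $\mathbf n(x)$ and $\mathbf n(x)+Ce_k$ agrees with $\mathbf n(x)$ at the depths smaller than $k$. Hence $k_l\ge k$ for $j<l\le j(x')$, and

$$\psi(x')-\psi(x)\le2K^{-3j-3}\Lambda^{-k}.$$

So a level step also contributes at most $2\rho K^{-3j-2}$.

Suppose that $j\ge1$, and take the first step of a least descent from $x$. If it is downward, it contributes at most $-\rho/(2K)\le-\rho K^{-3j-1}$. If it is level, then $\mathbf n(x')\le\mathbf n(x)-e_k$. In that case $\mathbf n(x')$ and $\mathbf n(x)$ differ at some depth at most $k$, so $k_l\le k$ for some $l$ with $j(x')<l\le j$. Then $\psi(x)-\psi(x')\ge K^{-3j}\Lambda^{-k}$, and the contribution is again at most $-\rho K^{-3j-1}$.

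Once $K\ge2|\mathcal R|$, this one step outweighs all the others, and $\mathcal Lf_\theta(x)\le0$.

If $j=0$, then $\rho=1$, and the total is at most $2|\mathcal R|K^{-2}\le1$. ∎

### 4.4. The proof of Proposition 4.1

*Step 1: one scale.* Apply Lemma A.1 with the tolerance $E(\theta)=\min\{\delta(\theta),1/4\}$. It gives a finite family $\mathcal A$ of pairs $(\theta,c)$ with $0\le c=c(\Lambda)=o(\Lambda)$. Put

$$\Phi(x)=\max_{\mathcal A}(\theta\cdot x+c),\qquad F=\sum_{\mathcal A}\Lambda^{c/2}f_\theta .$$

Then $|\log_\Lambda F-\Phi/2|\le C$ on $\mathbb N^d$. Here and below, $C$ does not depend on $\Lambda$.

Let $x\in[0,\Lambda]^d$, and let $G$ be a constant. For large $\Lambda$, Lemma 4.5 applies at $x$ to every pair with $\theta\cdot x+c\ge\Phi(x)-G$. The reaction rates at $x$ are at most $\Lambda^C$, so the other pairs contribute at most $\Lambda^{C-G/2}F(x)$ to $\mathcal LF(x)$, with $C$ independent of $G$. Fixing $G$ large enough, we get

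$$\mathcal LF\le2F\quad\text{on }[0,\Lambda]^d . \tag{4.3}$$

At $x=\lceil\Lambda/4\rceil e_i$, a maximizing pair has $\theta_i\ge1/2$, so $\Phi(x)\ge\Lambda/8$. Also $\Phi$ is nondecreasing, and $\Phi(x)\le|x|+o(\Lambda)$. For large $\Lambda$ it follows that

$$F\ge\Lambda^{\Lambda/20}\ \text{ if }|x|_\infty\ge\Lambda/4,\qquad F\le\Lambda^{\Lambda/100}\ \text{ if }|x|\le\Lambda/100 .$$

*Step 2: truncation.* Define

$$W_\Lambda=1+\Lambda^{-\Lambda/40}\min\{F,\Lambda^{\Lambda/20}\},\qquad h_\Lambda=\log_\Lambda W_\Lambda .$$

Where $W_\Lambda$ takes its maximal value, $\mathcal LW_\Lambda\le0$. Elsewhere (4.3) applies. Hence

$$\mathcal LW_\Lambda\le2W_\Lambda\quad\text{on }\mathbb N^d . \tag{4.4}$$

The function $h_\Lambda\ge0$ has three further properties:

- $|h_\Lambda(x+e_i)-h_\Lambda(x)|\le C$, because the slopes of $\Phi$ lie in $[0,1]^d$;
- on $\{|x|_\infty\ge\Lambda/4\}$ it is a constant, at least $\Lambda/40$;
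- on $\{|x|\le\Lambda/100\}$ it is at most $\Lambda^{-\Lambda/100}$.

*Step 3: all scales.* For a large integer $n_0$, set

$$H=1+\sum_{n\ge n_0}h_{2^n}.$$

The series converges by the third property. The second property, used with the largest dyadic $\Lambda\le4|x|_\infty$, gives $|x|\le CH(x)$.

Let $\ell\ge1$ bound $|y'-y|$ over all reactions, and let $|x'-x|\le\ell$. Scales $\Lambda\le4(|x|_\infty-\ell)$ contribute nothing to $H(x')-H(x)$. Scales $\Lambda\ge100(|x|+\ell)$ contribute in total at most $\varepsilon(x)$ in absolute value, where $\varepsilon(x)$ decays faster than any power of $|x|$. The remaining scales form a set $I(x)$. For large $n_0$, its size is bounded in terms of $d$ alone. This proves the second condition in (4.1).

Increase $n_0$ so that $\sum_{\Lambda\in I(x)}1/\log\Lambda\le1$ for all $x$. The weighted inequality of arithmetic and geometric means gives

$$e^{H(x')-H(x)}\le\prod_{\Lambda\in I(x)}\Big(\frac{W_\Lambda(x')}{W_\Lambda(x)}\Big)^{1/\log\Lambda}+C\varepsilon(x)\le1+\sum_{\Lambda\in I(x)}\frac1{\log\Lambda}\Big(\frac{W_\Lambda(x')}{W_\Lambda(x)}-1\Big)+C\varepsilon(x).$$

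Subtract $1$, multiply by the reaction rates and add. By (4.4) and the polynomial growth of the rates, $\mathcal Le^H\le Ce^H$. ∎

### 4.5. The proofs of Theorems 2.1 and 2.2

Fix $T$ and an integer $m\ge1$. A point $(t,z)$ of $N^{w,v,i}$ is *active* if $t\le T$ and $z\le\bar qm(1+|w|)$. A *chain* is a path $v_0,v_1,\dots,v_n$ in $V$ together with times $t_1>\dots>t_n$, such that the oriented edge from $v_l$ to $v_{l-1}$ carries an active point at time $t_l$.

Let $\varrho(r,m,T)$ be the supremum of $|v_n|$ over all chains that start in $B_r$. It depends only on the noise.

**Lemma 4.6.** *Almost surely, $\varrho(r,m,T)<\infty$.*

*Proof.* Put $\tau=(6ed\bar qm\Delta^2)^{-1}$. Call a chain of $n$ steps *fast* if $|v_0|=n$ and $t_1-t_n\le\tau$.

Such a chain stays in $B_{2n}$, where active points arrive on each oriented edge at rate at most $3d\bar qmn$. There are at most $\Delta^{2n}$ choices for the path. The ordered times fill a volume at most $T\tau^{n-1}/(n-1)!$. The expected number of fast chains of $n$ steps is therefore at most

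$$\Delta^{2n}(3d\bar qmn)^n\frac{T\tau^{n-1}}{(n-1)!}\le\frac T\tau\,n\,2^{-n}.$$

By the Borel–Cantelli lemma, there is a random $n_1\ge\max(r,1)$ such that no fast chain has $n\ge n_1$ steps. For such $n$, a chain needs time more than $\tau$ to pass from level $n$ to level $2n$. Only time $T$ is available, so $\varrho\le2^{\lceil T/\tau\rceil+1}n_1$. ∎

**Lemma 4.7.** *Let $\eta,\eta'$ satisfy (3.1) at the sites of $B_n$, with the same noise, and agree on $B_n$ at time $0$. Almost surely on the event*

$$\sup_{t\le T}\max(\|\eta_t\|,\|\eta'_t\|)\le m,\qquad \varrho(r,m,T)\le n,$$

*they agree on $[0,T]\times B_r$.*

*Proof.* Let $\sigma_v$ be the first time they differ at $v$. Suppose that $v\in B_n$ and $\sigma_v\le T$. Then $\sigma_v>0$. Just before $\sigma_v$, the reactions at $v$ and the hops out of $v$ have the same rates in both systems.

The disagreement is therefore created by a hop from some neighbor $w$, which takes place in only one system. Its Poisson point is active, and $\sigma_w<\sigma_v$.

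Start from a site of $B_r$ and iterate. We obtain arbitrarily long chains through distinct sites, all in the finite set $B_\varrho\subset B_n$. This is impossible. ∎

*Existence.* Let $\eta$ and $\eta'$ be finite-volume systems of radius greater than $n$, or solutions tempered with exponent $1$. Suppose that they start in $\mathcal X_A$ and agree initially on $B_n$. By (2.1) and Lemma 4.7,

$$\mathbf P\big(\eta\ne\eta'\text{ somewhere on }[0,T]\times B_r\big)\le\inf_m\Big[4e^{1+A-m/C_T}+\mathbf P\big(\varrho(r,m,T)>n\big)\Big]. \tag{4.5}$$

By Lemma 4.6, the right side tends to $0$ as $n\to\infty$.

So $(\eta^{(n)})$ is Cauchy in the sense of Theorem 2.1. Along a subsequence it is a.s. eventually constant on every set $[0,T]\times B_r$. The limit is adapted to the noise and satisfies (3.1), since each equation involves finitely many sites. It satisfies (2.1) by Fatou's lemma. This proves Theorem 2.1.

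*Uniqueness.* By Section 4.1, two tempered solutions from $\xi\in\mathcal X$ both have $\sup_{t\le T}\|\eta_t\|<\infty$ a.s. Lemmas 4.6 and 4.7, applied for all $m$ and $n$, show that they coincide.

*Markov property.* Let $f$ be bounded and depend on finitely many sites. By (4.5), $P_tf$ is uniformly continuous on $\mathcal X_A$, and the finite-volume semigroups satisfy $P_t^{(n)}f\to P_tf$ uniformly there. By (2.1), both $\eta_s$ and $\eta_s^{(n)}$ lie in $\mathcal X_A$ with probability close to one for large $A$, uniformly in $n$. We may therefore pass to the limit in

$$\mathbf E\big[f(\eta^{(n)}_{s+t})\mid\mathcal F_s\big]=P^{(n)}_tf(\eta^{(n)}_s).$$

This proves Theorem 2.2. ∎

### 4.6. The proofs of Theorems 2.3 and 2.4

*Proof of Theorem 2.3.* Start $\eta^{(n)}$ from the empty configuration. Label the particles, keeping the label when a particle changes species. Give each particle the following independent clocks:

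- a hopping clock of rate $Q=\Delta\bar q$, suitably thinned;
- clocks of rates $\kappa_2$ and $\kappa_4$, which act when it is an $X$;
- a clock of rate $2\kappa_3$, which converts it when it is a $Y$ sharing its site with at least two $X$'s.

Further clocks supply the rest of the conversion rate.

Tag a particle at some time, which we call $0$. Consider the event that all of the following happen:

1. Its hopping and $\kappa_2$ clocks are silent during $[0,3]$.
2. Two new particles arrive at its site during $[0,1]$ by the reaction $\varnothing\to X$, and their hopping, $\kappa_2$ and $\kappa_4$ clocks are silent until time $2$.
3. Its $2\kappa_3$ clock rings during $[1,2]$, and its $\kappa_4$ clock rings during $[2,3]$.

On this event the tagged particle, if still present, is an $X$ at time $2$, and it is gone by time $3$. The probability of the event has a positive lower bound independent of the configuration and of $n$. So lifetimes have uniformly exponential tails.

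Let $Z_{v,j}$ count the particles born at $v$ during $(t-j-1,t-j]$ and located at $u$ at time $t$. Such a particle must live for time $j$ and make at least $\operatorname{dist}(u,v)$ hops. Thus, for some $c,c'>0$,

$$\mathbf EZ_{v,j}\le C\min\big\{e^{-cj},\,e^{(e-1)Q(j+1)-\operatorname{dist}(u,v)}\big\}\le Ce^{-c'(j+\operatorname{dist}(u,v))}.$$

Since $Z_{v,j}$ is dominated by a Poisson variable of mean $\kappa_1$, the Cauchy–Schwarz inequality gives $\mathbf EZ_{v,j}^\ell\le C_\ell(\mathbf EZ_{v,j})^{1/2}$. By Minkowski's inequality and the polynomial growth of $\mathbb Z^\nu$,

$$\sup_{n,t,u}\mathbf E|\eta^{(n)}_t(u)|^\ell<\infty\quad\text{for every }\ell .$$

The same bound holds for $\eta$. Taking $\ell=\nu+2$ and adding over sites gives $\sup_t\mathbf P(\eta_t\notin\mathcal X_A)\to0$ as $A\to\infty$.

The time averages of the laws of $\eta_t$ are therefore tight, and they are translation invariant by uniqueness. Any weak limit, as the averaging time tends to infinity, is carried by $\mathcal X$ and has all moments. It is stationary, because $P_sf$ is bounded and continuous on each compact set $\mathcal X_A$ for bounded local $f$. ∎

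*Proof of Theorem 2.4.* Take the reaction $S+I\to2I$ with rate constant $1$. Let $S$ be immobile, and let $I$ hop to the left at rate $1$. In $\xi$, put $a_v=\lceil v^{1+\delta}\rceil$ particles $S$ at each site $v\ge1$, and nothing else. The constant path $\xi$ is a tempered solution.

Now add one particle $I$ at site $n$, and call the resulting process $\tilde\eta^n$. Only finitely many particles ever move. Let $s_v$ be the first time an $I$ is at $v$.

Between $s_v$ and the first departure from $v$, the $j$th conversion there has rate at least $j(a_v+1-j)$. After all conversions, departures have rate at least $a_v+1$. Hence, for $1\le v\le n$,

$$\mathbf E(s_{v-1}-s_v)\le\sum_{j=1}^{a_v}\frac1{j(a_v+1-j)}+\frac1{a_v+1}\le\frac{C\log(a_v+1)}{a_v}.$$

The right side is summable in $v$. So there is $T$ with $\mathbf P(s_0\le T)\ge1/2$ for all $n$. The first arrival at $0$ stays for a unit of time with probability $e^{-1}$, and thus

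$$\mathbf P\Big(\int_0^{T+1}\mathbf 1\{\tilde\eta^n_t\text{ has an }I\text{ at }0\}\,dt\ge1\Big)\ge\frac1{2e}. \tag{4.6}$$

By (4.2), the running maxima of the local jump intensities have moments of all orders, uniformly in $n$. The processes $\tilde\eta^n$, together with their transition counts, are therefore tight in the Skorokhod topology. In any limit the counts have no common jumps and have the intensities of Section 3.2.

Nonexplosive counting processes with predictable intensities and no common jumps can be realized, on an enlarged space, by thinning independent Poisson measures; see [2]. So the limit is a solution of (3.1), started from $\xi$. It is tempered, by (4.2) and the Borel–Cantelli lemma. The event in (4.6) is closed, so (4.6) holds for the limit, which is therefore not the constant solution. ∎

### 4.7. Some open questions

(I) Does every weakly reversible network have a nontrivial translation-invariant stationary distribution on $\mathbb Z^\nu$? Our estimates for this class hold only on bounded time intervals.

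(II) For which parameters is the stationary distribution of the Brusselator unique?

(III) Lemma 4.6 uses hops of bounded range. Which long-range kernels can be allowed, and how does the critical growth of the initial data depend on the kernel?

## Appendix: An approximation lemma

**Lemma A.1.** *Let $E:[0,1]^d\to(0,\infty)$ be arbitrary. There is a finite family $\mathcal A$ of pairs $(\theta,c)$, with $\theta\in[0,1]^d$ and $0\le c=c(\Lambda)=o(\Lambda)$, that has the following property. Put $\Phi(x)=\max_{\mathcal A}(\theta\cdot x+c)$. For every $G$, all large $\Lambda$, all $x\in\mathbb N^d\cap[0,\Lambda]^d$ and all $(\theta,c)\in\mathcal A$,*

$$\theta\cdot x+c\ge\Phi(x)-G\quad\Longrightarrow\quad|p(x)-\theta|_\infty<E(\theta).$$

*Proof.* For $a\in[0,1]$, call a finite nonempty family *$a$-good* if its slopes $\theta$ lie in $[0,a]^d$, its offsets satisfy $0\le c=o(\Lambda^a)$, and the following holds:

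> Along any sequence with $\Lambda\to\infty$ and $p(x)\to p\in[0,a]^d$, a pair with $\Phi(x)-\theta\cdot x-c=O(1)$ satisfies $|p-\theta|_\infty<E(\theta)$.

By compactness, a $1$-good family proves the lemma. We show by induction on $d$ that $a$-good families exist for all $a$ and $E$. The case $d=0$ is trivial.

For $a<E(0)$, the single pair $(0,0)$ is $a$-good. Suppose that some $a$ has no good family, and let $t>0$ be the infimum of such $a$. We construct numbers $0=a_d<a_{d-1}<\dots<a_0<t$ and families $\mathcal A_S$ for $S\subset\{1,\dots,d\}$.

For the full set $S$, take the single pair with slope $(t,\dots,t)$ and offset $0$. Then, for $k=d-1,\dots,0$ in turn, do the following.

1. Choose $a_k\in(a_{k+1},t)$ so that $t-a_k<E(\theta)$ for every slope constructed so far.
2. For each $S$ with $|S|=k$, take an $a_k$-good family in the coordinates outside $S$, for the tolerance obtained from $E$ by setting $\theta_i=t$ on $S$. It exists by induction if $k\ge1$, and because $a_0<t$ if $k=0$.
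3. Complete its slopes by $\theta_i=t$ on $S$, and add $\Lambda^{a_k}$ to each offset. This is $\mathcal A_S$.

Let $\mathcal A=\bigcup_S\mathcal A_S$, and let $\epsilon$ be the minimum of $E$ over its slopes. We claim that $\mathcal A$ is $a$-good for all $a\in[t,t+\epsilon)\cap[0,1]$. This contradicts the choice of $t$.

The conditions on slopes and offsets are clear. Let a pair of $\mathcal A_S$, with $|S|=k$, be within $O(1)$ of the maximum along a sequence as above.

If $k<d$, comparison with the slope $(t,\dots,t)$ gives

$$(t-a_k)\sum_{j\notin S}x_j=O(\Lambda^{a_k}).$$

So $p_j\le a_k$ for $j\notin S$. The pair is also within $O(1)$ of the maximum over $\mathcal A_S$. Goodness of that family gives $|p_j-\theta_j|<E(\theta)$ for $j\notin S$.

Now let $i\in S$, and suppose that $p_i<a_{k-1}$. Any pair of $\mathcal A_{S\setminus\{i\}}$ then exceeds ours by at least

$$\Lambda^{a_{k-1}}-x_i-\sum_{j\notin S}x_j-O(\Lambda^{a_k}),$$

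which tends to infinity. This is impossible. Hence $a_{k-1}\le p_i<t+\epsilon$, and $|p_i-\theta_i|=|p_i-t|<E(\theta)$. ∎
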